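# Adaptive entropy estimation on the sphere and the cube: the exact rate over Hölder balls

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the minimax rate for estimating the entropy of an $s$-Hölder density on the $d$-dimensional sphere or cube, when the density is allowed to vanish. For every $s>0$ the rate is
$$n^{-\frac{s}{s+d}}(\log n)^{-\frac{s+2d}{s+d}}+n^{-\frac12}.$$
It is attained, without knowledge of $s$, by a thresholding procedure based on localized kernels. The earlier upper bound was larger by a power of $\log n$ and was restricted to $s\le2$.

## 1 Introduction

Let $\mathbb X$ be the sphere $\mathbb S^d\subset\mathbb R^{d+1}$ or the cube $[0,1]^d$, with its uniform probability measure $dx$. From independent observations $X_1,\dots,X_n$ with density $f$, we want to estimate
$$H(f)=-\int f\log f\,dx .$$
The quantity $-H(f)$ is the Kullback–Leibler divergence from the uniform law. On the sphere it measures the anisotropy of directional data, such as the arrival directions of cosmic rays that motivate [BKMP].

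When $f$ is bounded away from zero, $H$ is a smooth functional and the theory of [BM], [KP] applies. Nearest neighbour estimators are efficient under conditions that control the derivatives of $f$ relative to $f$ itself [BSY]. Without such conditions, the difficulty comes from the region where $f$ is small.

The sharpest results we know in this setting are those of Han, Jiao, Weissman and Wu [HJWW], on the cube. For $s\le2$, they show that the minimax rate is $(n\log n)^{-s/(s+d)}+n^{-1/2}$ over Lipschitz balls defined by an $L^p$ modulus of smoothness, $2\le p<\infty$. Their upper bound also applies to Hölder balls. For these, however, the known lower bound ([HJWW], [JGH]) is only
$$r_n(s)=n^{-\frac{s}{s+d}}(\log n)^{-\frac{s+2d}{s+d}}+n^{-\frac12}.$$
Two questions therefore remained for Hölder balls. For $s\le2$, the nonparametric terms of the two bounds differ by the factor $(\log n)^{2d/(s+d)}$. For $s>2$, the upper bound is not available, since it rests on nonnegative kernels.

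We answer both questions: the minimax rate is $r_n(s)$ for all $s>0$ and $d\ge1$, and it can be attained adaptively. In particular, Hölder balls are strictly easier than the Lipschitz balls above when $s\le2$ and $s<d$.

The method shares some features with that of Baldi, Kerkyacharian, Marinucci and Picard [BKMP]. They expand a density, level by level, in well localized kernels, estimate each piece by an empirical mean, and compare it with a threshold of $\sqrt{\log n}$ standard deviations. Our construction has two main ingredients.

First, we adapt the kernels and the threshold to a pilot estimate of $f$. When $s>2$, the value of $f$ near a zero can be much smaller than its local average, and the noise of a fixed kernel is then too large. With the adapted kernels, the region below the threshold carries little mass, whatever the shape of the zero set.

Second, we estimate a polynomial of degree about $\log n$ in the value $f(x)$ itself, instead of a smoothed value. We expand it into products of the pieces of $f$, and retain a product only if the sum of its levels is $O(\log n)$. This gives the additional power of $\log n$.

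Best polynomial approximation has been used to estimate non-smooth functionals in [LNS], [CL], [JVHW], [WY]. The division into two regimes, with a Taylor expansion in one and polynomial approximation in the other, is that of [HJWW]. For polynomials of fixed degree, discarding products of high levels goes back to [KP], [RLTV]. The adaptation step is Lepski's method [Le].

The kernels and the Hölder balls are introduced in §2 and §3. The estimator is defined in §4 and the results are stated in §5. The proofs occupy §6–§8.

## 2 Localized kernels

The needlet kernel of level $j$ ([NPW], [BKMP]) is concentrated at distance $2^{-j}$ from the diagonal. It maps an $s$-Hölder function to a function of size $2^{-js}$, and its empirical version has variance at most $C\|f\|_\infty2^{jd}/n$. We need similar kernels, whose variance follows a prescribed weight. We obtain them from weighted projections on piecewise polynomials, in the manner of the multiwavelets of [Al].

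Fix $0<s_0\le s_1$. Until §8, the constants $c,C,C_0,C_1,\dots$ depend only on $d,s_0,s_1$. Let $V$ be the space of polynomials of degree at most $s_1$ in the ambient coordinates, and let $D=\dim V$.

On the cube, let $\mathcal Q_j$ be the partition into dyadic cubes of side $2^{-j}$. On the sphere, take the radial projections of the dyadic partitions of the faces of $[-1,1]^{d+1}$. These partitions are nested, and for some $C_0\ge1$,
$$C_0^{-1}2^{-jd}\le|Q|\le C_02^{-jd},\qquad \operatorname{diam}Q\le C_02^{-j}\qquad(Q\in\mathcal Q_j).\tag{1}$$
Put $L=\log n$ and $\theta=2^{-s_0/4}$. For a level $J\ge0$ with $2^{Jd}\le n/L$, set
$$A=A_J=\frac{2^{Jd}L}{n}\le1,\qquad \tau=\tau_J=\frac{A_J}{L^2}.$$

Let $g$ be a measurable function with $A\le g\le n$. For $j\ge0$, denote by $R_j(x)$ the cell of $\mathcal Q_{J+j}$ that contains $x$. On a cell $R=R_j(x)$, choose an orthonormal basis $(e_a)$ of $V|_R$ in $L^2(R,dy/g(y))$, and define
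$$\kappa_j(x,y)=\frac{\sum_ae_a(x)e_a(y)}{g(y)}\,1_R(y),\qquad \sigma_j(x)^2=\sum_ae_a(x)^2 .$$
The operator $\Pi_ju(x)=\int\kappa_j(x,y)u(y)\,dy$ reproduces the elements of $V$ on each cell. Orthonormality gives
$$|\Pi_ju(x)|\le\sigma_j(x)\Big(\int_{R}\frac{u^2}g\Big)^{1/2},\qquad \int\kappa_j(x,y)^2g(y)\,dy=\sigma_j(x)^2,\qquad\int_R\frac{\sigma_j^2}g\le D.\tag{2}$$
Given an integer $m\ge1$, we define the *local threshold* $\Delta$ by
$$\Delta(x)^2=A\sum_{j=0}^m2^{-js_0}\,|R_j(x)|\,\sigma_j(x)^2.\tag{3}$$
If $g$ is constant, $\Delta$ is of order $(g\,2^{Jd}\log n/n)^{1/2}$. This is the needlet threshold of [BKMP], multiplied by the height of a needlet of level $J$.

**Lemma 1.** *We have $\Delta\ge A$. Moreover, for $Q\in\mathcal Q_J$ and $0\le j\le m$,*
$$\int_Q\frac{\Delta^2}{g}\le CA|Q|,\qquad \sigma_j^2\le C_0\,2^{j(s_0+d)}\,\frac nL\,\Delta^2.\tag{4}$$

*Proof.* The first inequality in (2), applied to $u=1$, gives $1\le\sigma_0^2|Q|/A$ on $Q$. Hence $\Delta^2\ge A|Q|\sigma_0^2\ge A^2$. Summing the last inequality in (2) over the cells contained in $Q$, we get
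$$\int_Q\frac{\Delta^2}g\le AD|Q|\sum_j2^{-js_0}.$$
The bound on $\sigma_j$ follows from (1) and the $j$-th term of (3). ∎

## 3 Hölder balls and localized kernels

Let $\Sigma(s,M)$ be the set of probability densities $f\le M$ on $\mathbb X$ with the following property. For every $x\in\mathbb X$ and $r>0$, some polynomial $P$ of degree at most $s$ satisfies
$$|f-P|\le Mr^s\quad\text{on }\mathbb X\cap B(x,r).$$
By Taylor's formula, this class contains the densities in the usual $C^s$ ball of radius $c(s,d)M$. No lower bound on $f$ and no boundary condition is imposed.

We call $f$ *$J$-regular* if, for every $j\ge0$ and $R\in\mathcal Q_{J+j}$, some $P\in V$ satisfies $|f-P|\le A_J2^{-js_0}$ on $R$. By (1), a density in $\Sigma(s,M)$, $s_0\le s\le s_1$, is $J$-regular as soon as
$$MC_0^s\,2^{-Js}\le A_J.\tag{5}$$

**Lemma 2.** *If $f$ is $J$-regular, then $|f-\Pi_jf|\le2\theta^{2j}\Delta$ for $0\le j\le m$.*

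*Proof.* On $R\in\mathcal Q_{J+j}$, write $f=P+u$ with $P\in V$ and $|u|\le A2^{-js_0}$. Then $f-\Pi_jf=u-\Pi_ju$, and $|u|\le\theta^{2j}\Delta$ by Lemma 1. Since $g\ge A$, (2) and (3) give
$$|\Pi_ju|\le\sigma_j\,(A|R|)^{1/2}\,2^{-js_0}\le2^{-js_0/2}\Delta=\theta^{2j}\Delta.\qquad∎$$

## 4 Thresholding estimation of the entropy

Put $\chi(t)=(1+t)\log(1+t)-t$. For any weight $g$ as in §2,
$$H(f)=-\int f\log g-1+\int g-\Psi,\qquad\Psi=\int g\,\chi\Big(\frac{f-g}g\Big).\tag{6}$$
The first term is linear in $f$, so the main task is to estimate $\Psi$.

We begin with a fixed level $J$ and three independent samples. Two of them, $\mathcal X$ and $\mathcal X'$, are Poisson processes with intensity $nf$. The third is an i.i.d. sample $Y_1,\dots,Y_n$ with density $f$. Ties below are broken by a fixed rule.

**The pilot.** Fix $Q\in\mathcal Q_J$. Let $\mathcal N_Q$ be a maximal $A$-separated subset, for the uniform norm on $Q$, of $\{P\in V|_Q:A\le P\le n\}$. Let $\hat P$ maximize over $\mathcal N_Q$ the log-likelihood
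$$\ell(P)=\sum_{X\in\mathcal X\cap Q}\log P(X)-n\int_QP .$$
Write $h^2(P,P')=\int_Q(\sqrt P-\sqrt{P'})^2$, and set
$$\mathcal C=\{P\in\mathcal N_Q:\ h^2(P,\hat P)\le C_1A|Q|\},\qquad C_1=8+2C_0(2D+4).$$
Among the bases of the span of $\mathcal C$ made of elements of $\mathcal C$, choose one, $P_1,\dots,P_k$, whose determinant is largest in absolute value. Define
$$g=\frac{P_1+\dots+P_k}k\quad\text{on }Q.$$
Doing this on every $Q$ gives a weight with $A\le g\le n$. From it we construct $\kappa_j$ and $\Delta$.

**Thresholding.** Set
$$C_2=32(DC_1+1),\qquad B=\sqrt{C_2}+\frac4{\theta(1-\theta)},\qquad b(x)=\frac{B\Delta(x)}{g(x)}.$$
At a point $x$ we approximate $v\mapsto\chi(bv)$ by a polynomial $q_b$ of degree at most $K$. Its form depends on whether $g(x)$ reaches the threshold $2B\Delta(x)$.

Multiplying the Fourier series of $\log\sin^2(t/2)$ by $y=\sin^2(t/2)$ gives the Chebyshev expansion
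$$y\log y=\sum_{k\ge0}a_kT_k(1-2y),\qquad 0\le y\le1,\tag{7}$$
where $a_0=\frac12-\log2$, $a_1=\log2-\frac34$, and $a_k=1/(k^3-k)$ for $k\ge2$. Let $S_K(y)$ be the sum of the terms with $k\le K$.

- Above the threshold, that is for $b\le1/2$, let $q_b(v)=\sum_{i=2}^K\frac{(-bv)^i}{i(i-1)}$.
- Below the threshold, that is for $b>1/2$, put $y=(1+bv)/(1+b)$ and let
$$q_b(v)=(1+b)\big(S_K(y)+y\log(1+b)\big)-bv.$$

We write $q_b(v)=\sum_{i=0}^Kq_{b,i}v^i$.

**Products of levels.** Split $\mathcal X'$ at random into $K$ independent Poisson processes $\mathcal X_1,\dots,\mathcal X_K$ with intensity $nf/K$. Let
$$\hat\Pi_j^{\,l}(x)=\frac Kn\sum_{X\in\mathcal X_l}\kappa_j(x,X),\qquad \hat w_0^{\,l}=\hat\Pi_0^{\,l}-g,\qquad\hat w_j^{\,l}=\hat\Pi_j^{\,l}-\hat\Pi_{j-1}^{\,l}\quad(1\le j\le m).$$
With the convention that the term $i=0$ equals $q_{b,0}$, define
$$\hat G=\sum_{i=0}^Kq_{b,i}\sum_{\substack{j_1,\dots,j_i\ge0\\ j_1+\dots+j_i\le m}}\ \prod_{l=1}^i\frac{\hat w^{\,l}_{j_l}}{B\Delta},\qquad\hat\Psi=\int g\,\hat G.\tag{8}$$
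In view of (6), the estimator at level $J$ is
$$\tilde H_J=-\frac1n\sum_{i=1}^n\log g(Y_i)-1+\int g-\hat\Psi.\tag{9}$$

Three parameters remain to be chosen.

- The degree is $K=\lfloor cL\rfloor$, with the small constant $c\le1$ fixed in §7.
- The cut-off $m$ is the least integer with $\theta^m\le14^{-K}$. Thus $m\le CK$.
- The level $J$ is selected from the data, within $\mathcal J=\{J:\sqrt n\,L\le2^{Jd}\le n/L\}$.

For the selection, let $\hat H_J$ be the median of three independent copies of $\tilde H_J$, each projected onto $[-L,0]$. Put $t_J=2C_5\tau_J$, with $C_5$ as in Proposition 8. Let $\hat J$ be the smallest $J\in\mathcal J$ such that
$$|\hat H_J-\hat H_{J'}|\le4t_{J'}\quad\text{for all }J'\in\mathcal J,\ J'>J.$$
The final estimator is $\hat H=\hat H_{\hat J}$. It depends neither on $s$ nor on $M$.

**Remark 3.** The procedure can be run with $15n$ i.i.d. observations. Each of the six Poisson processes is obtained by drawing a Poisson number of points from its own block of $2n$ observations. If one of these numbers exceeds $2n$, we set $\hat H=0$. This has probability at most $6e^{-n/3}$, and $|\hat H|\le L$, so we ignore it in the proofs. Replacing $n$ by $\lfloor n/15\rfloor$ changes the rate only by a constant factor.

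## 5 Minimax rates over Hölder balls

**Theorem 4.** *For every $M\ge1$ there are constants $C_M$ and $n_M$, depending only on $d,s_0,s_1,M$, such that for all $s\in[s_0,s_1]$ and $n\ge n_M$,*
$$\sup_{f\in\Sigma(s,M)}\mathbb E_f\big(\hat H-H(f)\big)^2\le C_M\,r_n(s)^2.$$

When $s\ge d$, a small modification also attains the variance $\operatorname{Var}_f\log f(X_1)$, which is the efficient one (see [BSY]).

**Theorem 5.** *Let $s\ge d$. There are estimators $\check H_n$, based on $n$ observations, such that for every $M$ and every $f\in\Sigma(s,M)$,*
$$\sqrt n\,\big(\check H_n-H(f)\big)\ \longrightarrow\ \mathcal N\big(0,\operatorname{Var}_f\log f(X_1)\big)\quad\text{in law}.$$

**Theorem 6** (Lower bound). *For every $s>0$ there are $M_0,c_0>0$, depending only on $s$ and $d$, such that for $M\ge M_0$ and $n$ large,*
$$\inf_{T}\sup_{f\in\Sigma(s,M)}\mathbb E_f\big(T-H(f)\big)^2\ge c_0\,r_n(s)^2,$$
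*where $T$ ranges over all estimators based on $n$ observations. The same holds for the usual $C^s$ ball.*

**Remark 7.** Thus $r_n(s)$ is the minimax rate, adaptation costs only a constant, and the rate $n^{-1/2}$ is attainable exactly when $s\ge d$. On the cube, Theorem 6 is the known bound of [HJWW], [JGH]. We include a proof in order to cover the sphere. Our upper bound uses uniform control of the local approximation errors, so it does not settle the case $s>2$ for Lipschitz balls with $p<\infty$.

## 6 Proof of Theorems 4 and 5

Both results rest on the following estimates, which are proved in §7.

**Proposition 8.** *Let $n\ge C$ and $2^{Jd}\le n/L$. Let $f\le n-3$ be a $J$-regular density. There is an event $E$, determined by $\mathcal X$, with $\mathbb P(E^c)\le n^{-2}$, on which*
$$\int f\log^2(g/f)\le C_2A,\tag{10}$$
$$\big|\mathbb E(\hat\Psi\mid\mathcal X)-\Psi\big|\le C_5\tau,\tag{11}$$
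$$\operatorname{Var}(\hat\Psi\mid\mathcal X)\le C\tau L^3n^{-3/4}.\tag{12}$$

**Proof of Theorem 4.** Here $C_M$ may change from line to line. Let $J^*$ be the smallest element of $\mathcal J$ satisfying (5). It exists for large $n$, and $f$ is $J$-regular for all $J\ge J^*$ in $\mathcal J$.

If $J^*=\min\mathcal J$, then $\tau_{J^*}\le2^dn^{-1/2}$. Otherwise (5) fails at $J^*-1$, so that $2^{J^*d}\le C_M(n/L)^{d/(s+d)}$. Since $\tau_J=2^{Jd}/(nL)$, in both cases
$$\tau_{J^*}\le C_M\,r_n(s).\tag{13}$$

Write $H=H(f)$ and take $J\ge J^*$. By (6) and (9),
$$\tilde H_J-H=-\frac1n\sum_{i=1}^n\Big(\log g(Y_i)-\int f\log g\Big)-(\hat\Psi-\Psi).\tag{14}$$
We have $\int f\log^2f\le1+\log^2M$, so (10) gives $\int f\log^2g\le C_M$ on $E$. On this event, conditionally on $\mathcal X$, the bias of $\tilde H_J$ is at most $C_5\tau_J$ and its variance is at most
$$v_J=C_M\,n^{-1}+C\tau_JL^3n^{-3/4}.$$
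As $H\in[-\log M,0]\subset[-L,0]$, projecting does not increase the error. The median deviates by a given amount only if two of the three copies do. Chebyshev's inequality therefore gives, for $t>0$,
$$\mathbb P\big(|\hat H_J-H|>C_5\tau_J+t\big)\le3\big(v_Jt^{-2}+n^{-2}\big)^2.$$
Integrating, and using $|\hat H_J-H|\le L$, we obtain
$$\mathbb E\big(|\hat H_J-H|-t_J\big)_+^2\le C\frac{v_J^2}{\tau_J^2}+6L^2n^{-4}\le\frac{C_M}{n^2\tau_J^2}+CL^6n^{-3/2}.$$
The numbers $\tau_J$, $J\in\mathcal J$, grow geometrically and are at least $n^{-1/2}$. There are at most $CL$ of them. Consequently
$$Z=\max_{J\ge J^*}\big(|\hat H_J-H|-t_J\big)_+\quad\text{satisfies}\quad\mathbb EZ^2\le C_M/n.\tag{15}$$

If $\hat J\le J^*$, the selection rule gives $|\hat H-H|\le5t_{J^*}+Z$. If $\hat J>J^*$, the level $\hat J-1\ge J^*$ was rejected. So for some $J'\ge\hat J$,
$$4t_{J'}<|\hat H_{\hat J-1}-\hat H_{J'}|\le2t_{J'}+2Z.$$
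Then $t_{\hat J}\le t_{J'}<Z$, and $|\hat H-H|\le t_{\hat J}+Z\le2Z$. The theorem follows from (13) and (15). ∎

**Proof of Theorem 5.** Take $s_0=s_1=s$ and $n'=\lfloor n/\sqrt{\log n}\rfloor$. Construct $g$ and $\hat\Psi$ with $n'$ in place of $n$, at the smallest level $J$ with $2^{Jd}\ge\sqrt{n'}$. This uses at most $4n'$ observations, except on an event of vanishing probability. Define $\check H_n$ by (9), averaging $\log g$ over the remaining $n''=n-4n'$ observations.

We have $2^{-Js}\le n'^{-1/2}$ and $A\ge n'^{-1/2}\log n'$, so (5) holds for large $n$. Also $A\to0$, and
$$\tau=O\big(n'^{-1/2}/\log n'\big)=o(n^{-1/2}).$$
By (11) and (12), $\hat\Psi-\Psi=o_P(n^{-1/2})$. By (10), replacing $\log g$ by $\log f$ in the centred average of (14) changes it by $O_P(\sqrt{A/n})$. Since $n''/n\to1$, the central limit theorem completes the proof. ∎

## 7 Proof of Proposition 8

We need one lemma on the pilot and one on the polynomials. The first combines a standard likelihood ratio bound with Auerbach's maximal determinant argument.

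**Lemma 9.** *Under the assumptions of Proposition 8, there is an event $E$, determined by $\mathcal X$, with $\mathbb P(E^c)\le n^{-2}$, on which*
$$f\le Dg\qquad\text{and}\qquad\int_Q\frac{(f-g)^2}g\le C_2A|Q|\quad\text{for all }Q\in\mathcal Q_J.\tag{16}$$

*Proof.* Fix $Q$. A volume comparison gives $\#\mathcal N_Q\le(1+2n/A)^D\le n^{2D}$.

Choose $P\in V$ with $|f-P|\le A$ on $Q$. Then $A\le P+2A\le n$, so some $P^*\in\mathcal N_Q$ is within $A$ of $P+2A$. It satisfies
$$f\le P^*\le f+4A\quad\text{on }Q.$$
For any $P\in\mathcal N_Q$, the exponential formula for Poisson processes gives
$$\log\mathbb E\,e^{(\ell(P)-\ell(P^*))/2}=n\int_Q\Big[f\Big(\sqrt{P/P^*}-1\Big)-\frac{P-P^*}2\Big].$$
If $f$ is replaced by $P^*$, the last integral equals $-h^2(P,P^*)/2$. The error in this replacement is $\int_Q(P^*-f)(1-\sqrt{P/P^*})\le4A|Q|$. Hence
$$\mathbb P\big(\ell(P)\ge\ell(P^*)\big)\le\exp\big(-\tfrac n2h^2(P,P^*)+4nA|Q|\big).$$
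Since $nA|Q|\ge L/C_0$, a union bound yields
$$\mathbb P\big(h^2(\hat P,P^*)>C_1A|Q|\big)\le n^{2D-(C_1/2-4)/C_0}=n^{-4}.$$
There are at most $C_0n$ cells. So, for large $n$, the event $E$ that $P^*\in\mathcal C$ in every cell has probability at least $1-n^{-2}$.

Assume that $E$ holds. By Cramer's rule and the maximality of the determinant, $P^*=\sum_ic_iP_i$ with $|c_i|\le1$. The $P_i$ are positive, so
$$f\le P^*\le kg\le Dg.$$
The triangle inequality gives $h^2(P_i,P^*)\le4C_1A|Q|$. By convexity, $h^2(g,P^*)$ satisfies the same bound. Finally, pointwise on $Q$,
$$\frac{(P^*-g)^2}g\le4D\big(\sqrt{P^*}-\sqrt g\big)^2,\qquad\frac{(P^*-f)^2}g\le16A.$$
These inequalities give (16) with $C_2=32(DC_1+1)$. ∎

**Lemma 10.** *Let $b>0$ and $K\ge2$. For $v\in[-1,1]$ with $1+bv\ge0$, and for complex $z$ with $|z|\le1$,*
$$|\chi(bv)-q_b(v)|\le\frac{3b^2}{K^2},\qquad|q_b(z)|\le11\cdot7^Kb^2.\tag{17}$$

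*Proof.* For $b\le1/2$, both bounds follow from the series $\chi(t)=\sum_{i\ge2}(-t)^i/(i(i-1))$.

Let $b>1/2$, so that $1+b\le6b^2$. With $y=(1+bv)/(1+b)\in[0,1]$,
$$\chi(bv)=(1+b)\big(y\log y+y\log(1+b)\big)-bv.$$
The first bound follows from (7), because $\sum_{k>K}a_k=1/(2K(K+1))$.

For complex $|z|\le1$, the corresponding $y$ has $|y|\le1$. The Chebyshev recurrence then gives $|T_k(1-2y)|\le7^k$. Since $\sum_k|a_k|\le1$,
$$|q_b(z)|\le(1+b)7^K+b(1+b)+b\le11\cdot7^Kb^2.\qquad∎$$

We now prove the proposition. We condition on $\mathcal X$ and assume that $E$ holds. Inequality (10) follows from (16) and the elementary bound $u\log^2u\le(u-1)^2$, applied to $u=f/g$. We also note that, by (4),
$$\int_Qg\,b^2=B^2\int_Q\frac{\Delta^2}g\le CA|Q|\qquad(Q\in\mathcal Q_J).\tag{18}$$

### 7.1 Proof of (11)

Decompose $f-g=w_0+\dots+w_{m+1}$, where
$$w_0=\Pi_0f-g,\qquad w_j=\Pi_jf-\Pi_{j-1}f\quad(1\le j\le m),\qquad w_{m+1}=f-\Pi_mf.$$
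On each $Q\in\mathcal Q_J$ the pilot belongs to $V|_Q$, so $w_0=\Pi_0(f-g)$. By (2), (16) and (3),
$$|w_0|\le\sigma_0(C_2A|Q|)^{1/2}\le\sqrt{C_2}\,\Delta.$$
Lemma 2 gives $|w_j|\le4\theta^{2j-2}\Delta$ for $1\le j\le m+1$. By the choice of $B$,
$$\sum_{j=0}^{m+1}\theta^{-j}|w_j|\le B\Delta.\tag{19}$$

Fix $x$, and introduce two polynomials in a complex variable $z$:
$$W(z)=\frac1{B\Delta}\sum_{j=0}^{m+1}w_jz^j,\qquad G(z)=q_b(W(z))=\sum_{r\ge0}G_rz^r.$$
By (19), $|W(z)|\le1$ for $|z|\le1/\theta$. Cauchy's inequality and (17) therefore give
$$|G_r|\le11\cdot7^Kb^2\,\theta^r.$$

The factors of each product in (8) come from independent processes, and $\mathbb E\hat w_j^{\,l}=w_j$. The condition $j_1+\dots+j_i\le m$ selects exactly the terms of degree at most $m$ in $z$, and these do not involve $w_{m+1}$. Hence $\mathbb E\hat G=\sum_{r\le m}G_r$. Since $\theta^m\le14^{-K}$,
$$|\mathbb E\hat G-G(1)|\le Cb^2\,7^K\theta^m\le Cb^2\,2^{-K}.$$

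Next, $v=W(1)$ belongs to $[-1,1]$, and $1+bv=f/g\ge0$. Thus (17) gives
$$\Big|G(1)-\chi\Big(\frac{f-g}g\Big)\Big|\le\frac{3b^2}{K^2}.$$
Multiply the last two bounds by $g$ and integrate. The exchange of expectation and integral is justified by (20) below. Using (18), we find
$$|\mathbb E\hat\Psi-\Psi|\le\frac C{K^2}\int g\,b^2\le\frac{CA}{K^2}.$$
As $K\ge cL/2$ for large $n$, this is (11).

### 7.2 Proof of (12)

Let $\lambda=2^{(s_0+d)/2}$. By $f\le Dg$, (2), (4) and $K\le L$,
$$\operatorname{Var}\hat\Pi_j^{\,l}(x)=\frac Kn\int\kappa_j(x,y)^2f(y)\,dy\le\frac{KD}n\,\sigma_j(x)^2\le DC_0\,\lambda^{2j}\Delta(x)^2.$$
Write $\|\cdot\|$ for the conditional $L^2$ norm. Together with (19), this gives a constant $C_3\ge1$ such that
$$\big\|\hat w_j^{\,l}(x)/(B\Delta(x))\big\|\le C_3\lambda^j\qquad(0\le j\le m).$$
By independence, each product in (8) has norm at most $C_3^K\lambda^m$. For each $i$ there are $\binom{m+i}i\le2^{m+K}$ such products. Moreover $|q_{b,i}|\le11\cdot7^Kb^2$, by (17) and Cauchy's inequality. Since $m\le CK$,
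$$\|\hat G(x)\|\le11(K+1)\,7^K\,2^{m+K}\,C_3^K\lambda^m\,b(x)^2\le C_4^K\,b(x)^2.\tag{20}$$
The constant $C_4>1$ does not depend on $c$. We now fix $c=\min\{1,1/(8\log C_4)\}$, so that $C_4^K\le n^{1/8}$.

Minkowski's inequality, (18) and (20) give
$$\Big\|\int_Qg\,\hat G\Big\|\le Cn^{1/8}A|Q|.$$
This integral depends only on the points of $\mathcal X_1,\dots,\mathcal X_K$ lying in $Q$, because the kernels are supported in cells. Distinct cells therefore contribute independent terms, and
$$\operatorname{Var}\hat\Psi\le Cn^{1/4}A^2\sum_Q|Q|^2\le Cn^{1/4}A^22^{-Jd}=C\tau L^3n^{-3/4}.$$
This proves (12) and the proposition. ∎

## 8 Proof of the lower bound

We use priors with matching moments, as in [LNS], [WY], [HJWW], placed on separated bumps. Constants in this section depend only on $s$ and $d$.

**Lemma 11.** *For each $K\ge1$ there are probability measures $\pi_0,\pi_1$ on $[0,1]$ that have the same moments up to order $K$ and satisfy*
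$$\int y\log y\,d(\pi_0-\pi_1)\ge\frac1{27K^2}.$$

*Proof.* Let $F_K$ be the Fejér kernel, and put
$$p(t)=\cos(2Kt)F_K(t)=\sum_{|i|<K}\Big(1-\frac{|i|}K\Big)\cos\big((2K+i)t\big).$$
With respect to $dt/2\pi$, the positive and negative parts of $p$ have the same mass, which is at most $1/2$. Normalize them, and let $\pi_0,\pi_1$ be their images under $y=\sin^2(t/2)$. All frequencies of $p$ exceed $K$, so the moments agree up to order $K$. By (7), the integral in the statement is at least
$$\sum_{|i|<K}\Big(1-\frac{|i|}K\Big)a_{2K+i}\ge\frac K{(3K)^3}.\qquad∎$$

**The nonparametric term.** Fix a smooth density $f_0$ that vanishes on a nonempty open subset $U$ of $\mathbb X$. Fix also a smooth radial function $\psi$ on the ambient space, supported in the unit ball, with $0\le\psi\le1$ and $\psi(0)=1$. Set
$$\delta=(L/n)^{1/(s+d)},\qquad a=\delta^s.$$
Choose $N\asymp\delta^{-d}$ points $x_i\in\mathbb X$, at mutual distances at least $3\delta$, such that $B(x_i,\delta)\cap\mathbb X\subset U$. In the case of the cube, require also that $B(x_i,\delta)\subset\mathbb X$. Put $\psi_i(x)=\psi((x-x_i)/\delta)$. The numbers
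$$\nu=\int\psi_i\asymp\delta^d,\qquad\beta=\int a\psi_i\log(a\psi_i)=O(a\nu L)$$
do not depend on $i$. For $y\in[0,1]^N$, let
$$u_y=f_0+a\sum_iy_i\psi_i,\qquad\mu_y=\int u_y=1+a\nu\sum_iy_i\in[1,2],\qquad f_y=\frac{u_y}{\mu_y}.$$
The bumps are separated and $a=\delta^s$. Hence the $f_y$ have uniformly bounded $C^s$ norms and belong to some $\Sigma(s,M_0)$. Their entropies are
$$H(f_y)=\log\mu_y-\frac{I_y}{\mu_y},\qquad I_y=\int f_0\log f_0+\sum_i\big(a\nu\,y_i\log y_i+\beta y_i\big).$$

Put $\gamma=2na\nu\asymp L$ and $K=\lceil2e^2\gamma+2L\rceil$. Under hypothesis $\iota\in\{0,1\}$, draw the $y_i$ independently from the measure $\pi_\iota$ of Lemma 11.

The mean $\bar\mu$ of $\mu_y$ is the same under both hypotheses. The means $\bar I_0,\bar I_1$ of $I_y$ are bounded, and they differ by at least $a\nu N/(27K^2)$. The standard deviations of $\mu_y$ and $I_y$ are $O(aL/\sqrt N)=o(a/L^2)$. Therefore, under hypothesis $\iota$,
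$$H(f_y)=H_\iota+o_P(a/L^2),\qquad H_\iota=\log\bar\mu-\frac{\bar I_\iota}{\bar\mu},\qquad|H_0-H_1|\ge c\,\frac a{L^2}.\tag{21}$$

Suppose that we observe a Poisson process with intensity $2nu_y$. The counts in the bumps are sufficient for $y$, and they are Poisson with means $\gamma y_i$. Expand $e^{-\gamma y}(\gamma y)^k/k!$ in powers of $y$ and use the matching moments. The total variation distance between the two hypotheses is then at most
$$N\sum_{r>K}\frac{(2\gamma)^r}{r!}\le N\sum_{r>K}\Big(\frac{2e\gamma}r\Big)^r\le Ne^{-K}\longrightarrow0.\tag{22}$$

With probability tending to one, the process has at least $n$ points. On this event, $n$ of them chosen at random form an i.i.d. sample from $f_y$. Suppose an estimator had root mean square error at most $\varepsilon a/L^2$ over all the $f_y$, with $\varepsilon$ a sufficiently small constant. By (21) and Chebyshev's inequality, it would give a test of the two hypotheses with total error probability below $1/2$ for large $n$. This contradicts (22). It remains to observe that
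$$\frac a{L^2}=n^{-\frac s{s+d}}(\log n)^{-\frac{s+2d}{s+d}}.$$

**The parametric term.** Let $\phi\ne0$ be smooth, with $\int\phi=0$ and $|\phi|\le1$. Consider the densities $1+u\phi$ for $u\in[1/4,1/2]$, enlarging $M_0$ if necessary. We have
$$-\frac d{du}H(1+u\phi)=\int\phi\log(1+u\phi)\ge c>0.$$
The Kullback–Leibler divergence between the densities with parameters $u$ and $u'$ is at most $2(u-u')^2$. Le Cam's two-point bound, with $|u-u'|=n^{-1/2}/4$, gives a mean square error of at least $c/n$. Together with the preceding bound, this proves Theorem 6. ∎

## References

[Al] B. K. Alpert. A class of bases in $L^2$ for the sparse representation of integral operators. *SIAM J. Math. Anal.* 24 (1993).

[BKMP] P. Baldi, G. Kerkyacharian, D. Marinucci and D. Picard. Adaptive density estimation for directional data using needlets. *Ann. Statist.* 37 (2009).

[BM] L. Birgé and P. Massart. Estimation of integral functionals of a density. *Ann. Statist.* 23 (1995).

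[BSY] T. B. Berrett, R. J. Samworth and M. Yuan. Efficient multivariate entropy estimation via $k$-nearest neighbour distances. *Ann. Statist.* 47 (2019).

[CL] T. T. Cai and M. G. Low. Testing composite hypotheses, Hermite polynomials and optimal estimation of a nonsmooth functional. *Ann. Statist.* 39 (2011).

[HJWW] Y. Han, J. Jiao, T. Weissman and Y. Wu. Optimal rates of entropy estimation over Lipschitz balls. *Ann. Statist.* 48 (2020).

[JGH] J. Jiao, W. Gao and Y. Han. The nearest neighbor information estimator is adaptively near minimax rate-optimal. *Advances in Neural Information Processing Systems* 31 (2018).

[JVHW] J. Jiao, K. Venkat, Y. Han and T. Weissman. Minimax estimation of functionals of discrete distributions. *IEEE Trans. Inform. Theory* 61 (2015).

[KP] G. Kerkyacharian and D. Picard. Estimating nonquadratic functionals of a density using Haar wavelets. *Ann. Statist.* 24 (1996).

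[Le] O. V. Lepski. On a problem of adaptive estimation in Gaussian white noise. *Theory Probab. Appl.* 35 (1990).

[LNS] O. Lepski, A. Nemirovski and V. Spokoiny. On estimation of the $L_r$ norm of a regression function. *Probab. Theory Related Fields* 113 (1999).

[NPW] F. J. Narcowich, P. Petrushev and J. D. Ward. Localized tight frames on spheres. *SIAM J. Math. Anal.* 38 (2006).

[RLTV] J. Robins, L. Li, E. Tchetgen and A. van der Vaart. Higher order influence functions and minimax estimation of nonlinear functionals. In *Probability and Statistics: Essays in Honor of David A. Freedman*, IMS (2008).

[WY] Y. Wu and P. Yang. Minimax rates of entropy estimation on large alphabets via best polynomial approximation. *IEEE Trans. Inform. Theory* 62 (2016).
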